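\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

\begin{document}

\title[Sharp bounds for characters in $p$-blocks]
{Sharp lower bounds for the numbers of Brauer and ordinary characters
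in a $p$-block}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be a $p$-block of positive defect of a finite group, and let
$\sigma(p)$ be the least value of $a+b$ over all factorizations
$p-1=ab$. We show that if $k(B)-l(B)\le\sigma(p)/2$, then
$l(B)\ge(p-1)/a$, where $a$ is the largest divisor of $p-1$ not
exceeding $k(B)-l(B)$, unless $p=11$, $l(B)=9$ and $k(B)=10$. We also
show that $k(B)\ge\sigma(p)$ always holds. Both bounds are best
possible for every prime. They follow from a theorem on projective
characters of coprime linear groups, together with the recently
announced proof of the blockwise Alperin weight conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $B$ a $p$-block of positive defect of a finite
group $G$. Write $k(B)$ and $l(B)$ for the numbers of irreducible
ordinary and Brauer characters in $B$. When the defect group has order
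$p$, Brauer's theory gives $l(B)\bigl(k(B)-l(B)\bigr)=p-1$. One expects
that in general $l(B)$ and $k(B)-l(B)$ cannot both be smaller than they
are in such a block.

Hung, Sambale and Tiep \cite{HST} confirmed this in the first case. For
the principal block $B_0$ they proved that $l(B_0)\ge p-1$, or $p=11$
and $l(B_0)=9$, whenever $k(B_0)-l(B_0)=1$, and more generally whenever
$G$ has one class of non-trivial $p$-elements. Assuming Alperin's weight
conjecture, they also treated arbitrary blocks with $k(B)-l(B)=1$
\cite[Theorem~3.3]{HST}. We find the optimal bound for arbitrary blocks
and all values of $k(B)-l(B)$ up to at least $\sqrt{p-1}$. Put
\[
\sigma(p):=\min\{a+b\mid a,b\in\mathbb{N},\ ab=p-1\}\ge2\sqrt{p-1}.
\]

\begin{theorem}\label{thm:l}
Let $B$ be a $p$-block of positive defect with
$k(B)-l(B)\le\sigma(p)/2$. Let $a$ be the largest divisor of $p-1$ with
$a\le k(B)-l(B)$. Then one of the following holds:
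\begin{enumerate}[\rm(i)]
\item $l(B)\ge(p-1)/a$.
\item $p=11$, $l(B)=9$ and $k(B)=10$.
\end{enumerate}
\end{theorem}

If $ab=p-1$, the unique block of the Frobenius group $C_p\rtimes C_b$
has $l(B)=b$ and $k(B)-l(B)=a$, so (i) is attained for every $a$. Case
(ii) occurs for $C_{11}^2\rtimes\SL(2,5)$.

H\'ethelyi and K\"ulshammer \cite{HK} conjectured that
$k(B)\ge2\sqrt{p-1}$. This was proved for principal blocks by Hung and
Schaeffer Fry \cite{HSF}, and very recently for all blocks by Fan
\cite{Fan}. Equality is possible only if $p-1$ is a square. Our second
result gives the exact minimum of $k(B)$ for each prime.

\begin{theorem}\label{thm:k}
Every $p$-block $B$ of positive defect satisfies $k(B)\ge\sigma(p)$.
\end{theorem}

For instance, if $(p-1)/2$ is prime, then $k(B)\ge(p+3)/2$. The bound
$\sigma(p)$ was proposed for the class number $k(G)$ by
\c{C}{\i}narc{\i} and Keller \cite{CK}. \c{C}{\i}narc{\i}, Keller,
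Mar\'oti and Simion \cite[Theorem~1.2]{CKMS} then proved more: if $p$
divides $|G|$, there is a factorization $p-1=ab$ such that $G$ has at
least $a$ classes of non-trivial $p$-elements and at least $b$ classes
of $p$-regular elements, unless $p=11$ and
$G\cong C_{11}^2\rtimes\SL(2,5)$. Their theorem and the weight
conjecture already give the principal block case of our results, by the
argument of \cite[\S3]{HST}. What is new here is the case of arbitrary
blocks, where class numbers must be replaced by numbers of projective
characters. These can be far smaller.

We expect Theorem~\ref{thm:l} to hold with no restriction on
$k(B)-l(B)$, but we have not been able to prove this. Outside its range
we have the following.

\begin{theorem}\label{thm:product}
Let $B$ be a $p$-block with defect group $D\ne1$, and let $\rho$ be the
rank of $\bZ(D)$. Then $l(B)\bigl(k(B)-l(B)\bigr)\ge(p-1)/\rho$.
Moreover, apart from case {\rm(ii)} of Theorem~\ref{thm:l}, we have
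\[
l(B)\bigl(k(B)-l(B)\bigr)\ge p-1
\]
if $l(B)\le2$, or if $l(B)\ge\min\{k(B)-l(B),\sqrt{p-1}\}$, or if
$(p-1)/2$ is prime.
\end{theorem}

All three theorems are deduced from a local result,
Theorem~\ref{thm:local}, whose proof uses the classification of finite
simple groups. The deduction uses the blockwise Alperin weight
conjecture, which is the main theorem of the recent preprint \cite{OAI}.
We take that theorem as given and use it only in
Proposition~\ref{prop:global}. Fan's bound does not depend on it. Nor
does Theorem~\ref{thm:local}, and nor do our three theorems for blocks
with normal defect group and blocks of $p$-solvable groups, for which
the conjecture has long been known (see \cite{IN}).

Our local argument builds on \cite[\S2]{Fan}, where
Theorem~\ref{thm:local}(i) is proved with $2\sqrt{p-1}$ in place of
$\sigma(p)$. We take from there the double count for imprimitive
modules, the treatment of scalar subgroups and an argument in dimension
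two, as indicated below. The new ingredients are a level-by-level form
of the double count, a separate control of $l(B)$ and $k(B)-l(B)$ in the
primitive case, and the trace argument of Proposition~\ref{prop:small}.

Section~\ref{sec:local} states the local theorem and settles its
smallest cases. In Section~\ref{sec:BAW} we derive
Theorems~\ref{thm:l} and~\ref{thm:k} from it.
Section~\ref{sec:reduction} reduces the local theorem to primitive
linear groups, and these are handled in Section~\ref{sec:primitive}.
Section~\ref{sec:further} contains the proof of
Theorem~\ref{thm:product} and some examples.

\section{Coprime actions}\label{sec:local}

Let $E$ be a finite $p'$-group, $\alpha$ a complex factor set of $E$,
and $V\ne0$ a finite $\FF_pE$-module, not necessarily faithful. For
$X\le E$ let $k_\alpha(X)$ be the number of simple modules of the
twisted group algebra $\CC^\alpha[X]$. Put
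\[
l:=k_\alpha(E),\qquad m=m_\alpha(E,V):=\sum_v k_\alpha(E_v),
\]
where $v$ runs over representatives of the $E$-orbits on
$V\setminus\{0\}$ and $E_v$ is the stabilizer of $v$.

We call a pair $(l,m)$ of positive integers \emph{admissible} if there
is a factorization $p-1=ab$ with $m\ge a$ and $l\ge b$, or if $p=11$ and
$l\ge9$. Increasing $l$ or $m$ preserves admissibility, and admissible
pairs satisfy $l+m\ge\sigma(p)$.

\begin{theorem}\label{thm:local}
With the notation above, the following hold:
\begin{enumerate}[\rm(i)]
\item $l+m\ge\sigma(p)$.
\item If $m\le\sigma(p)/2$ or $l\le2$, then $(l,m)$ is admissible.
\item $lm\dim V\ge p-1$.
\end{enumerate}
\end{theorem}

We recall some standard facts (see \cite[Chapter~11]{Isa}). Let $\hat g$
be the basis element of $\CC^\alpha[E]$ belonging to $g\in E$. For
commuting $g,h$ define $\beta(g,h)$ by
$\hat g\hat h=\beta(g,h)\hat h\hat g$. Then $\beta(g,\cdot)$ is a linear
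character of $\bC_E(g)$, $\beta(h,g)=\beta(g,h)^{-1}$ and
$\beta(g,g)=1$. The element $g$ is \emph{$\alpha$-regular} if
$\beta(g,\cdot)$ is trivial, and $k_\alpha(E)$ is the number of classes
of such elements. For abelian $X$ the number $k_\alpha(X)$ divides
$|X|$, and for cyclic $X$ it equals $|X|$. If $X\le Y\le E$, then
\begin{equation}\label{eq:index}
k_\alpha(X)\le|Y:X|\,k_\alpha(Y),
\end{equation}
since the restriction of a simple $\CC^\alpha[Y]$-module has at most
$|Y:X|$ constituents. Finally, we use Clifford theory in the following
form. Let $N\unlhd E$, and let $\theta$ be a simple
$\CC^\alpha[N]$-module with inertia group $I$. Then there is a factor
set $\gamma$ of $I/N$ such that, for all $N\le X\le E$, exactly
$k_\gamma((X\cap I)/N)$ simple $\CC^\alpha[X]$-modules lie over
$\theta$.

\begin{proposition}\label{prop:small}
If $l\le2$, then $(l,m)$ is admissible.
\end{proposition}

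\begin{proof}
We may assume that $p$ is odd. Identify the complex $p'$-roots of unity
with those of $\overline{\FF}_p$, write $\chi_U$ for the Brauer
character of a module $U$, and put $\chi:=\chi_V$. For
$\Phi\in\{S^1,S^2,\Lambda^2\}$ (symmetric and exterior powers) set
\[
s(\Phi):=\frac1{|E|}\sum_{gh=hg}\beta(g,h)\,\chi_{\Phi(\bC_V(g))}(h).
\]
This is the sum, over class representatives $g$, of the multiplicity of
$\beta(g,\cdot)^{-1}$ in the $\bC_E(g)$-module $\Phi(\bC_V(g))$. In
particular $s(\Phi)\ge0$.

We claim that if $s(S^j)>0$ with $j\in\{1,2\}$, then $m\ge(p-1)/j$.
Indeed, there are then $g\in E$ and a non-zero form $\varphi$ of degree
$j$ on $\bC_V(g)$, with coefficients in $\overline{\FF}_p$, such that
$\varphi(hv)=\beta(h,g)\varphi(v)$ for $h\in\bC_E(g)$. As $j<p$, we can
choose $v\in\bC_V(g)$ with $\varphi(v)\ne0$. Let $N$ be the stabilizer
of the line $\langle v\rangle$, acting on it by the character $\mu$.
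Then $\hat h\hat g\hat h^{-1}=\mu(h)^j\hat g$ for $h\in\bC_N(g)$, so
\[
y:=\sum_{h\in N}\mu(h)^{-j}\,\hat h\hat g\hat h^{-1}
\]
is a non-zero element of $\CC^\alpha[E_v]$ on which $N$ acts by $\mu^j$.
Since $E_v=\Ker\mu$, the element $y$ is central in $\CC^\alpha[E_v]$.
The stabilizer in $N$ of a primitive central idempotent occurring in $y$
lies in $\Ker\mu^j$. Hence $k_\alpha(E_v)\ge|\mu(N)|/j$. The line
$\langle v\rangle$ meets $(p-1)/|\mu(N)|$ non-zero orbits, and the claim
follows.

Let $\mathcal R$ be a set of representatives of the $\alpha$-regular
classes. For every class function $\xi$ we have
\[
\frac1{|E|}\sum_{gh=hg}\beta(g,h)\xi(h)
=\frac1{|E|}\sum_{gh=hg}\beta(g,h)\xi(g)=\sum_{x\in\mathcal R}\xi(x).
\]
Also, $\chi_{\bC_V(g)}(h)$ is the average of $\chi(g^ih)$ over
$0\le i<2|E|$, and the substitutions $(g,h)\mapsto(g,g^ih)$ and
$(g,h)\mapsto(gh^i,h)$ permute the commuting pairs and preserve $\beta$.
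This gives
\[
s(S^1)=\sum_{x\in\mathcal R}\chi(x).
\]
Next, $\chi_{S^2U}(h)-\chi_{\Lambda^2U}(h)=\chi_U(h^2)$. The first
substitution turns $\chi(g^ih^2)$ into $\chi(h^2)$ or $\chi(gh^2)$,
according to the parity of $i$, and the second turns $\chi(gh^2)$ into
$\chi(g)$. Therefore
\[
s(S^2)-s(\Lambda^2)
=\frac12\sum_{x\in\mathcal R}\bigl(\chi(x^2)+\chi(x)\bigr).
\]

If $s(S^1)>0$, then $m\ge p-1$. Otherwise $\mathcal R=\{1,x\}$ and
$\chi(x)=-\dim V$, so $x$ acts as $-1$. Then $s(S^2)\ge\dim V>0$, whence
$l=2$ and $m\ge(p-1)/2$.
\end{proof}

\begin{lemma}\label{lem:m=1}
If $V$ is faithful and $m=1$, then $(l,m)$ is admissible.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:small} we may assume that $l\ge3$, and hence
that $p\ge5$. The $p'$-group $E$ is transitive on $V\setminus\{0\}$. By
Passman's theorem \cite{Pas}, either
$E\le\Gamma\mathrm{L}(1,|V|)$ or $\dim V=2$. In both cases $E_v$ is
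cyclic for $v\ne0$, so $|E_v|=k_\alpha(E_v)=1$. Thus $E$ is a Frobenius
complement and has trivial Schur multiplier, which gives $l=k(E)$. Now
\cite[Theorem~1.1]{HST}, applied to $V\rtimes E$, states that
$k(E)\ge p-1$, or $p=11$ and $k(E)=9$.
\end{proof}

\section{The blockwise Alperin weight conjecture}\label{sec:BAW}

A \emph{weight} of a block $B$ of $G$ is a pair $(Q,\psi)$, where $Q$ is
a $p$-subgroup of $G$ and $\psi\in\Irr(\bN_G(Q)/Q)$ has defect zero and
lies in a block of $\bN_G(Q)$ inducing $B$. Alperin \cite{Alp}
conjectured that $l(B)$ is the number of conjugacy classes of weights of
$B$. By \cite{OAI}, this holds for every block of every finite group. We
need only the lower bound coming from weights with $Q$ a defect group.
For the block theory used below see \cite{Nav} and
\cite[Chapter~1]{Sam}.

\begin{proposition}\label{prop:global}
Let $B$ be a $p$-block of $G$ with defect group $D\ne1$, and let
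$V:=\Omega_1(\bZ(D))$. Then there are a $p'$-group $E$ acting on $V$ and
a factor set $\alpha$ of $E$ such that
\[
l(B)\ge k_\alpha(E)\qquad\text{and}\qquad k(B)-l(B)\ge m_\alpha(E,V).
\]
\end{proposition}

\begin{proof}
Let $b_D$ be a block of $D\bC_G(D)$ inducing $B$, and let $T$ be its
stabilizer in $\bN_G(D)$. The inertial quotient $E:=T/D\bC_G(D)$ is a
$p'$-group and acts on $V$. The canonical character $\theta$ of $b_D$ is
a $T$-invariant character of defect zero of $D\bC_G(D)/D$. Let $\alpha$
be the factor set of $E$ attached to $\theta$ by Clifford theory.

For $x\in V$ put $b_x:=b_D^{\bC_G(x)}$. Then $(x,b_x)$ is a
$B$-subsection, $b_x$ has defect group $D$, and $b_1=B$. Two of these
subsections are conjugate in $G$ only if the corresponding elements of
$V$ are conjugate under $E$.

The stabilizer of $\theta$ in $N_x:=\bN_{\bC_G(x)}(D)$ is $\bC_T(x)$,
and $\bC_T(x)/D\bC_G(D)=E_x$. So exactly $k_\alpha(E_x)$ irreducible
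characters of $N_x/D$ lie over $\theta$. They have defect zero because
$p\nmid|E_x|$, and they lie in the block $b_D^{N_x}$, which induces
$b_x$. They thus yield pairwise non-conjugate weights of $b_x$, and
therefore $l(b_x)\ge k_\alpha(E_x)$. The case $x=1$ is the first
assertion. The second follows from Brauer's formula, which expresses
$k(B)-l(B)$ as the sum of the numbers $l(b)$ over the classes of
non-trivial $B$-subsections $(x,b)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:l} and~\ref{thm:k}]
Theorem~\ref{thm:k} follows from Proposition~\ref{prop:global} and
Theorem~\ref{thm:local}(i). In the situation of Theorem~\ref{thm:l},
part (ii) shows that $(l(B),k(B)-l(B))$ is admissible. A factorization
$p-1=a'b'$ with $a'\le k(B)-l(B)$ and $b'\le l(B)$ has $a'\le a$, and so
$l(B)\ge(p-1)/a$. If $p=11$ and $l(B)\ge9$, such a factorization exists
unless $l(B)=9$ and $k(B)-l(B)=1$.
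\end{proof}

\section{Reduction for Theorem~\ref{thm:local}}\label{sec:reduction}

Here we prove Theorem~\ref{thm:local}, assuming the primitive case,
Theorem~\ref{thm:primitive} below. The two lemmas refine the proof of
\cite[Proposition~2.2]{Fan}, which deals with the sum $l+m$.

\begin{lemma}\label{lem:faithful}
There is a triple $(E',\alpha',V')$ with $V'$ faithful and irreducible,
$\dim V'\le\dim V$, $k_{\alpha'}(E')\le l$ and
$m_{\alpha'}(E',V')\le m$.
\end{lemma}

\begin{proof}
We use induction on $|E|+\dim V$. Passing to a non-zero submodule does
not increase $m$, so let $V$ be irreducible with kernel $N\ne1$. Choose
a simple $\CC^\alpha[N]$-module $\theta$, with inertia group $I$ and
associated factor set $\gamma$ of $I/N$. Then $k_\gamma(I/N)\le l$.

Fix $v\ne0$. The $I$-orbits in $Ev$ correspond to the $E_v$-orbits on
the conjugates of $\theta$, the orbit of $gv$ corresponding to that of
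${}^{g^{-1}}\theta$. Exactly $k_\gamma(I_{gv}/N)$ simple
$\CC^\alpha[E_v]$-modules lie over ${}^{g^{-1}}\theta$. Summing over
these orbits and then over $v$ gives $m_\gamma(I/N,V)\le m$. Now apply
induction to $I/N$.
\end{proof}

\begin{lemma}\label{lem:levels}
Suppose that $V=W_1\oplus\dots\oplus W_t$, where $t\ge2$ and $E$
permutes the non-zero subspaces $W_i$. Suppose also that
$k_\alpha(X)+m_\alpha(X,W_i)\ge\sigma(p)$ whenever $X\le E$ stabilizes
$W_i$. Then $l+m\ge\sigma(p)$ and $m>\sigma(p)/2$.
\end{lemma}

\begin{proof}
The support of a vector is the set of indices of its non-zero
components. Let $m_j$ be the sum of the $k_\alpha(E_v)$ over the orbits
of vectors with support of size $j$. Thus $m_0=l$ and
$m_1+\dots+m_t=m$. Write $E_{v,i}$ for the stabilizer of $W_i$ in $E_v$.

Let $0\le j<t$. Choose $v_0$ with support of size $j$ and an index $i$
outside this support, and put $X:=E_{v_0,i}$. By \eqref{eq:index},
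$k_\alpha(X)\le(t-j)m_j$.

For $0\ne w\in W_i$ we have $X_w=E_{v_0+w,i}$, and distinct $X$-orbits
of vectors $w$ give distinct $E$-orbits of pairs $(v_0+w,i)$. For a
fixed $v$ with support of size $j+1$, the sum of the
$k_\alpha(E_{v,i'})$ over the $E_v$-orbits of indices $i'$ in the
support is at most $(j+1)k_\alpha(E_v)$, again by \eqref{eq:index}.
Hence $m_\alpha(X,W_i)\le(j+1)m_{j+1}$, and so
\begin{equation}\label{eq:levels}
(t-j)m_j+(j+1)m_{j+1}\ge\sigma(p).
\end{equation}
Summing over $0\le j<t$ gives $t(l+m)\ge t\sigma(p)$. Summing over
$1\le j<t$ gives $tm-m_1\ge(t-1)\sigma(p)$, whence $m>\sigma(p)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The case $l\le2$ of (ii) is Proposition~\ref{prop:small}. For the rest
we use induction on $\dim V$. By Lemma~\ref{lem:faithful} we may assume
that $V$ is faithful and irreducible. If $\dim V=1$, then $E$ is cyclic,
$l=|E|$ and $m=(p-1)/|E|$, and we are done. If $V$ is primitive of
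dimension at least $2$, then $(l,m)$ is admissible by
Theorem~\ref{thm:primitive}. This implies (i), (ii) and $2lm\ge p-1$.

So let $E$ permute transitively the summands of
$V=W_1\oplus\dots\oplus W_t$, where $t\ge2$. By induction
Lemma~\ref{lem:levels} applies. It proves (i) and shows that the
hypothesis $m\le\sigma(p)/2$ in (ii) does not hold. Finally, the
stabilizer $K$ of $W_1$ satisfies $k_\alpha(K)\le tl$ and
$m_\alpha(K,W_1)\le m$. Thus, by induction,
$lm\dim V\ge k_\alpha(K)\,m_\alpha(K,W_1)\dim W_1\ge p-1$.
\end{proof}

\section{Primitive linear groups}\label{sec:primitive}

It remains to prove the following, which has no restriction on $m$.

\begin{theorem}\label{thm:primitive}
If $V$ is faithful and primitive, then $(l,m)$ is admissible.
\end{theorem}

Throughout this section $(E,\alpha,V)$ is a counterexample. By
Proposition~\ref{prop:small} and Lemma~\ref{lem:m=1} we have $l\ge3$ and
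$m\ge2$. Considering the factorization $p-1=2\cdot\frac{p-1}2$ in both
orders, we get
\begin{equation}\label{eq:half}
l\le\frac{p-3}2,\qquad m\le\frac{p-3}2,\qquad p\ge11.
\end{equation}
Put $N_f(p):=(p^f-1)/(p-1)$. For a group $Y$ let $\kappa(Y)$ be the
minimum of $k_\gamma(Y)$ over all factor sets $\gamma$ of $Y$.

We use the standard description of primitive linear groups (see
\cite[proof of Theorem~9.1]{GMP} or \cite[\S2.2]{Fan}). Let
$F\cong\FF_q$, $q=p^e$, be a subfield of $\operatorname{End}(V)$ that is
maximal subject to being normalized by $E$. Set
\[
n:=\dim_FV,\quad E_0:=\bC_E(F),\quad Z:=E\cap F^\times,\quad
z:=|Z|,\quad C:=E_0/Z.
\]
Then $|E:E_0|\le e$. Every normal subgroup of $E$ contained in $E_0$
spans a central simple $F$-algebra, and so it lies in $Z$ if it is
abelian. The generalized Fitting subgroup of $E_0$ is a central product
of $Z$ and \emph{factors} $L_1,\dots,L_s$. Each factor is either a
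component of $E_0$, or a subgroup $\bO_r(E_0)$ that is a central product
of an extraspecial group and a subgroup of $Z$. The factor $L_i$ spans
a full matrix algebra over $F$ of some degree $f_i\ge2$, and
$d:=\prod_if_i$ divides $n$. If $s=0$, then $C=1$.

Let $S_i:=L_iZ/Z$, let $C_1$ be the kernel of the action of $C$ on the
set of factors, and let $H_i\le\PGL(f_i,q)$ be the group induced by
$C_1$ on $L_i$. Then
\[
\prod_iS_i\le C_1\le\prod_iH_i\qquad\text{and}\qquad
|C:C_1|\le P:=\prod_fs_f!,
\]
where $s_f$ is the number of factors of degree $f$. If $L_i$ is a
component, then $H_i$ is almost simple with socle $S_i$. Being a
$p'$-group, it has a complex projective representation of degree $f_i$
that is irreducible on $S_i$. Otherwise $S_i$ is a symplectic space of
order $f_i^2=r^{2j}$, the prime $r$ divides $z$, and
$H_i/S_i\le\Sp(2j,r)$.

As in \cite[\S2.4]{Fan}, consider the homomorphism
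$\nu\colon C\to\Irr(Z)$, $gZ\mapsto\beta(g,\cdot)|_Z$. Its image is
cyclic of order $u$, say, and $u$ divides $z$. If $Y\le\Ker\nu$, then
$Y$ fixes each of the $z$ simple $\CC^\alpha[Z]$-modules. So Clifford
theory and \eqref{eq:index} give the first of the inequalities
\begin{equation}\label{eq:lm}
l\ge\frac{z\,\kappa(Y)}{e\,|C:Y|},\qquad
m\ge\frac{q^n-1}{ez|C|}.
\end{equation}
The second is obtained by counting orbits. Taking $Y=\Ker\nu$ shows that
$l\ge z/(eu)$.

If $e=1$, then $E$ fixes no non-zero totally isotropic subspace of an
abelian $S_i$, since its preimage would be an abelian normal subgroup
not contained in $Z$. In particular $E$ fixes no non-zero vector of
$S_i$ and, by duality, no non-trivial character. So for $e=1$ the map
$\nu$ is trivial on every $S_i$. For any $e$, the order of
$\nu(\prod_iS_i)$ is at most $d$. Let $w_i$ be the product of $|H_i|$
and the largest element order in $H_i/S_i$, and put
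$M:=P^2\prod_iw_i$. We conclude that
\begin{equation}\label{eq:M}
u|C|\le dM,\qquad\text{and}\qquad u|C|\le M\ \text{ if }e=1.
\end{equation}

The next lemma is a variant of \cite[Lemma~2.6]{Fan}.

\begin{lemma}\label{lem:simple}
Let $p\ge11$, let $S$ be a non-abelian simple $p'$-group, and let
$S\le H\le\Aut(S)$. Suppose that $H$ has a complex projective
representation of degree $f\ge2$ that is irreducible on $S$. Then
$|H||H:S|\le N_f(p)$, unless $(S,f)$ and $p$ are as in
Table~\ref{table}.
\end{lemma}

\begin{table}[ht]
\caption{The exceptions in Lemma~\ref{lem:simple}.}\label{table}
\begin{tabular}{lcccccc}
\hline
$S$&$f$&$|H:S|\le$&$|H||H:S|\le$&$p\le$&$z\ge$&$\kappa(S)\ge$\\
\hline
$\Al_5$&2&1&60&53&2&4\\
$\PSL(2,7)$&3&1&168&11&1&5\\
$\Al_6$&3&1&360&17&3&4\\
$\Al_7$&4&1&2520&13&2&4\\
$\PSU(4,2)$&4, 5&1&25920&29&1&14\\
$J_2$&6&1&604800&13&2&4\\
$\PSU(4,3)$&6&2&13063680&23&6&4\\
$\Omega^+(8,2)$&8&2&696729600&17&2&8\\
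\hline
\end{tabular}
\end{table}

The last two columns of the table are for later use. They are read off
from \cite{Atl}, the bound for $z$ coming from the centre of the
component with quotient $S$.

\begin{proof}
If $S=\Al_c$ with $c\ge8$, then $f\ge c-1$ and $c<p$, and
$2\cdot c!\le p^{c-2}$ by induction on $c$.

Let $S$ be non-alternating. Let $f_0\le f$ be the Landazuri--Seitz bound
\cite[Table~5.3.A]{KL} if $S$ is of Lie type, and the least projective
degree in \cite{Atl} if $S$ is sporadic or the Tits group. For $f_0>30$
the order formulas give
$|\Aut(S)||\Out(S)|\le|S|^2\le11^{f_0-1}$. For the finitely many groups
with $f_0\le30$, direct comparison gives
$|\Aut(S)||\Out(S)|\le11^{f_0-1}$, except for
\[
\PSL(2,7),\ \PSL(3,4),\ \PSU(4,2),\ \PSU(4,3),\ \Omega^+(8,2),\ J_2,\ Suz.
\]
(The tightest case is $|\Sp(6,2)|=1451520<11^6$.) For $Suz$ we have
$p\ge17$, $f\ge12$ and $4|Suz|<17^{11}$.

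For the other six groups and for $\Al_5,\Al_6,\Al_7$, the projective
degrees in \cite{Atl} show that $|\Aut(S)||\Out(S)|\le N_f(11)$, unless
$(S,f)$ is in the table or is one of $(\Al_5,3)$, $(\Al_6,4)$,
$(\PSL(3,4),6)$. Since $H$ must fix the projective character of $S$, we
get from \cite{Atl} the bounds for $|H:S|$ in the table, and the bounds
$1,2,2$ in the three extra cases. In those cases
$|H||H:S|\le60$, $1440$, $80640$ respectively, which is less than
$N_f(11)$. The fifth column is obtained by comparing the fourth with
$N_f(p)$.
\end{proof}

\begin{lemma}\label{lem:M}
We have $M\le p^{d+1}$, and $M\le1$, $72$, $p^3$ for $d=1$, $2$, $3$
respectively. Moreover $M\le N_d(p)$, unless one of the following holds:
\begin{enumerate}[\rm(a)]
\item $s=2$ and $f_1=f_2=2$.
\item $s=1$, and $(S_1,d)$ and $p$ are as in Table~\ref{table}.
\item $s=1$, $S_1$ is abelian and $d\in\{2,3,4,5,8\}$.
\end{enumerate}
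\end{lemma}

\begin{proof}
Consider a factor with $S_i$ abelian, of degree $f=r^j$. For
$f=2,3,4,5,8,9$ the largest element order in $\Sp(2j,r)$ is
$3,6,6,10,15,18$, and so $w_i$ is at most
\[
72,\quad1296,\quad69120,\quad30000,\quad1393459200,\quad75582720,
\]
respectively. The last number is less than $11^8$. For all other $f$ we
have $w_i<f^4|\Sp(2j,r)|<11^{f-1}$, by direct calculation if $f=16$, and
by $|\Sp(2j,r)|<f^{2j+1}$ otherwise. Together with
Lemma~\ref{lem:simple}, this settles the case $s\le1$. It also shows
that every factor satisfies $w_i\le p^{g(f_i)}$, where $g(f):=f$ for
$f\le3$ and $g(f):=f+1$ for $f\ge4$, and that $w_i\le72$ if $f_i=2$.

Let $s\ge2$. In case (a), $M\le4\cdot72^2<p^5$. In all other cases we
show that $M\le p^{d-1}$. For two factors of distinct degrees, $P=1$ and
$g(f_1)+g(f_2)\le f_1f_2-1$. For two factors of the same degree
$f\ge3$, we have $P^2<p$ and $2g(f)+1\le f^2-1$. For three factors of
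degree $2$, $M\le36\cdot72^3<11^7$. Every other collection of factors is
obtained from one of these by adding factors one at a time. Suppose that
an $s$th factor, of degree $f$, is added to a collection whose degrees
have product $d'\ge\max\{6,2^{s-1}\}$. Then $M$ is multiplied by at most
$s^2p^{g(f)}\le s^2p^{2(f-1)}$, while $p^{d-1}$ is multiplied by the
larger number $p^{d'(f-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Suppose first that $e\ge2$. By \eqref{eq:lm} and \eqref{eq:M},
\[
lm\ge\frac{q^n-1}{e^2u|C|}\ge\frac{p^{2d}-1}{4dM}>\frac{(p-3)^2}4,
\]
where the last step follows from Lemma~\ref{lem:M} and $p\ge11$. This
contradicts \eqref{eq:half}.

So $e=1$ and $z$ divides $p-1$. We know that $l\ge z/u$. If
$u|C|\le N_n(p)$, then $m\ge(p-1)u/z$ by \eqref{eq:lm}, and $(l,m)$ is
admissible. Therefore
\begin{equation}\label{eq:big}
M\ge u|C|>N_n(p).
\end{equation}
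In particular $d\ge2$. If $n\ge2d$, then $M\le p^{d+1}\le p^{n-1}$,
which is impossible. Thus $n=d$, and we are in one of the cases (a)--(c)
of Lemma~\ref{lem:M}. We exclude them in turn, using \eqref{eq:half},
\eqref{eq:lm} and \eqref{eq:big} freely.

\smallskip
1. Let $d=2$. Then $C$ is $\Al_4$, $\Sy_4$ or $\Al_5$, and $z$ is even.
Assume that $u>1$, so that $(C,u)$ is $(\Al_4,3)$ or $(\Sy_4,2)$. Here
we argue as in \cite[Lemma~2.3]{Fan}. Let $g\in E$ map to a $3$-cycle or
a transposition $c$, respectively. Then $\nu(c)$ has order $u$ and is
trivial on $g^u\in Z$, so $g^u$ is a $u$th power in $Z$. Multiplying $g$
by an element of $Z$, we may assume that $g^u=1$. The eigenvalues of $g$
then lie in $Z$, so we may also assume that $g$ fixes some $v\ne0$.

The stabilizer of $\langle v\rangle$ in $C$ is cyclic and contains the
maximal cyclic subgroup $\langle c\rangle$. Hence the stabilizer of
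$\langle v\rangle$ in $E$ is $Z\times\langle g\rangle$, and
$E_v=\langle g\rangle$. The line $\langle v\rangle$ thus contributes
$u(p-1)/z$ to $m$, and $(l,m)$ is admissible.

So $u=1$ and $|C|>p+1$. Either $C=\Sy_4$, $p\le19$ and
$l\ge\kappa(\Sy_4)z=3z$, or $C=\Al_5$, $p\le53$,
$p\equiv\pm1\pmod5$ and $l\ge4z$. As $l\le(p-3)/2$, only the following
possibilities remain.
\[
\begin{array}{c|ccccccc}
C&\Sy_4&\Sy_4&\Al_5&\Al_5&\Al_5&\Al_5&\Al_5\\
p&17&19&19&29&31&41&41\\
z&2&2&2&2&2&2&4\\\hline
l\ge&6&6&8&8&8&8&16\\
m\ge&6&8&3&7&8&14&7
\end{array}
\]
All these pairs are admissible.

\smallskip
2. Let $s=2$ and $f_1=f_2=2$. There is at most one factor
$\bO_2(E)$, so we may assume that $S_1=\Al_5$. Then
$p\equiv\pm1\pmod5$ and $z$ is even. If $S_2=\Al_5$, then
$M\le14400<N_4(29)$ and $p\le19$. Taking $Y=\Al_5\times\Al_5$ gives
$l\ge16$, a contradiction. Otherwise $C$ is $\Al_5\times\Al_4$ or
$\Al_5\times\Sy_4$. Then $M\le4320<N_4(19)$ and $p=11$. Since $u$
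divides $10$, we may take $Y=\Al_5\times\Al_4$, and we get the
contradiction $l\ge\kappa(Y)=12$.

\smallskip
3. Let $s=1$ and $d\ge3$, with $S_1$ non-abelian. Taking $Y=S_1$ gives
$l\ge z\kappa(S_1)/|H_1:S_1|$. In each row of Table~\ref{table} after
the first, this exceeds $(p-3)/2$.

\smallskip
4. Finally, let $s=1$ and $d\in\{3,4,5,8\}$, with $S:=S_1$ abelian. Put
$U:=C/S$. Then $|C|=d^2|U|$, and $u$ is the order of a cyclic quotient
of $U$. Note that if $d$ is even and $4\nmid z$, then $L_1$ is
extraspecial, so $U$ preserves a non-degenerate quadratic form on $S$.

If $d=5$, then $U$ is the perfect group $\SL(2,5)$, or $|U|\le24$ and
$u\le10$. Hence $u|C|\le6000<N_5(11)$, a contradiction.

If $d=8$, then $u\le15$, and $u|C|>N_8(11)$ forces $|U|>22000$. By
\cite{Atl}, a proper subgroup of $\Sp(6,2)$ of such an order is
$\PSU(4,2)$, $\PSU(4,2).2$, $\Sy_8$ or $2^5{:}\Sy_6$. For these
$u\le2$ and $u|C|<N_8(11)$. So $U=\Sp(6,2)$, $u=1$ and $4\mid z$. As
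$|C|<N_8(17)$, we have $p\le13$. But $|C|$ is not a square, so
$\kappa(C)\ge2$ and $l\ge8$, a contradiction.

If $d=3$, then $3\mid z$ and $p\ge13$. Since $U$ fixes no line in $S$,
it is $C_4$, $Q_8$ or $\SL(2,3)$. In the first two cases
$u|C|\le144<N_3(13)$. So $U=\SL(2,3)$, $u|C|\le648$ and
$p\in\{13,19\}$. Take $Y=C'=S.Q_8$. For any factor set, $S$ has an odd
number of simple modules, so $Q_8$ fixes one of them. Therefore
$\kappa(Y)\ge\kappa(Q_8)=5$ and $l\ge5z/3$. This forces $z=3$. Now
$l\ge5$, while $m\ge4$ if $p=13$ and $m\ge11$ if $p=19$. Both pairs are
admissible.

This leaves $d=4$, where $U\le\Sp(4,2)\cong\Sy_6$. Suppose that
$|U|\le72$. Then $u|U|\le144$: this is clear if $|U|\le24$, as $u\le6$,
and for $|U|=36,48,60,72$ we have $u\le4,2,1,2$ respectively. So
$u|C|<N_4(13)$ and $p=11$. Now $u$ divides $10$. If $u=5$, then $U=C_5$,
contrary to \eqref{eq:big}. Hence $u\le2$, and $z/2\le l\le4$ gives
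$z=2$. But then $m\ge14640/(32\cdot72)>4$, a contradiction.

Thus $U$ is $\Sy_5$, $\Al_6$ or $\Sy_6$, and $u\le2$. Take $Y=S.U'$. For
any factor set, the number of simple modules of $S$ is a power of $2$,
so one of them is fixed by an element of order $5$. Its stabilizer in
$U'$ is $C_5$, $D_{10}$, $\Al_5$ or $\Al_6$, and each of these groups
has $\kappa\ge4$. Hence $\kappa(Y)\ge4$ and $l\ge2z$.

If $U\ge\Al_6$, then $4\mid z$ and $u|C|\le23040<N_4(29)$. So $p\le17$
and $l\ge8$, a contradiction. If $U=\Sy_5$, then $u|C|\le3840<N_4(17)$,
so $p\le13$, $z=2$ and $|E|=3840$. For $p=13$ we get
$m\ge28560/3840>5$. For $p=11$ we get $m\ge5$, because $14640$ is not a
sum of at most four divisors of $3840$. Both contradict
\eqref{eq:half}.
\end{proof}

This completes the proof of Theorem~\ref{thm:local}, and with it the
proofs of Theorems~\ref{thm:l} and~\ref{thm:k}.

\section{Theorem~\ref{thm:product} and further remarks}\label{sec:further}

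\begin{proof}[Proof of Theorem~\ref{thm:product}]
The first assertion follows from Proposition~\ref{prop:global} and
Theorem~\ref{thm:local}(iii), and the case $l(B)\le2$ follows in the
same way from Theorem~\ref{thm:local}(ii). Put $m(B):=k(B)-l(B)$. By
Theorem~\ref{thm:l} we may assume that
$m(B)>\sigma(p)/2\ge\sqrt{p-1}$. If
$l(B)\ge\min\{m(B),\sqrt{p-1}\}$, the bound is now clear. If $(p-1)/2$
is prime, then $\sigma(p)=(p+3)/2$. As we may assume that $l(B)$ and
$m(B)$ are at least $2$, Theorem~\ref{thm:k} gives
$l(B)m(B)\ge2k(B)-4\ge p-1$.
\end{proof}

The following examples show how non-principal blocks differ from
principal ones. Let $p-1=ab$, and let $E$ be the group of matrices
$\operatorname{diag}(x,y)$ with $(xy)^a=1$, acting on $V=\FF_p^2$. Let
$\alpha$ be the restriction to $E$ of a factor set of
$\FF_p^\times\times\FF_p^\times$ for which $\beta$ is non-degenerate.
The $\alpha$-regular elements of $E$ are the matrices
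$\operatorname{diag}(x,x^{-1})$ with $x^b=1$, so $l=b$. Each coordinate
axis gives one orbit with cyclic stabilizer of order $a$, and there are
$b$ further orbits, all regular. A central extension of $V\rtimes E$ by
a cyclic $p'$-group therefore has a block $B$ with defect group $C_p^2$
and
\[
l(B)=b,\qquad k(B)=2(a+b).
\]
So the bound $k(G)\ge cp$ of Mar\'oti and Simion \cite{MS} for groups of
order divisible by $p^2$ has no analogue for blocks of defect at least
two. For $b=1$, the block $B$ has one Brauer character and only three
classes of non-trivial subsections. Thus $k(B)-l(B)$ cannot be replaced
in Theorem~\ref{thm:l} by the number of classes of non-trivial
subsections, although for principal blocks it can, by \cite{CKMS}.

We conjecture that $(l(B),k(B)-l(B))$ is admissible for every block of
positive defect. By Sections~\ref{sec:BAW}--\ref{sec:primitive}, what
remains open is the local statement for imprimitive modules with $l\ge3$
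and $m>\sigma(p)/2$. The inequalities \eqref{eq:levels} relate only
adjacent levels, and they do not suffice in that range.

\end{document}
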